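\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\UU}{\mathcal U}
\newcommand{\bd}{\mathbb B_d}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Commutants of composition operators in flows]{Commutants of composition operators embedded in flows}
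\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal commutant property for composition operators whose symbol belongs to a flow. On the Hardy space of the ball, in any dimension, we characterize it for all flows with an attracting fixed point whose generator is holomorphic on the closed ball, resonances included. On the disc, for parabolic flows whose Koenigs domain is bounded by a uniformly continuous graph, we prove that the operator generates its commutant in the weak-star topology exactly when a M\"untz-type series diverges. Under a regularity assumption, the same series decides the question for the weak operator topology.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be a bounded operator on a Hilbert space $H$, and let $\{T\}'$ be its commutant. Write $\alg(T)$ for the algebra of polynomials in $T$, and $\mathcal A(T)$ and $\mathcal W(T)$ for its closures in the weak-star and in the weak operator topology. Then
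$$\mathcal A(T)\subset\mathcal W(T)\subset\{T\}'.$$
One says that $T$ has a \emph{minimal commutant} if $\mathcal W(T)=\{T\}'$. When the stronger equality $\mathcal A(T)=\{T\}'$ holds, we call the commutant \emph{weak-star minimal}.

Classical operators with a minimal commutant include injective unilateral weighted shifts and the Ces\`aro operator \cite{SW}, as well as the Volterra operator \cite{Sa}. Diagonal operators were recently treated in \cite{WY}.

We are concerned with composition operators $C_\varphi f=f\circ\varphi$, for which \cite{CM} is our general reference. Lacruz, Le\'on-Saavedra, Petrovic and Rodr\'iguez-Piazza \cite{LLPR} determined the linear fractional maps $\varphi$ for which $C_\varphi$ has a minimal commutant on $H^2(\DD)$. They also proved minimality when $\varphi$ is univalent, fixes $0$ and has a bounded, strictly starlike Koenigs domain, and their counterexamples show that some geometric assumption is needed. Bayart and Yao \cite{BY} adapted these ideas to Dirichlet series and found further examples on the disc. Bayart, Wang and Yao \cite{BWY} carried them to several variables. For symbols that are linearized by a univalent map and satisfy five further hypotheses, they characterize minimality through the Jordan form of $\varphi'(0)$, and they apply this to affine and linear fractional maps.

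These general criteria require a linearization at an interior fixed point. Two situations escape them. In several variables, resonances may prevent linearization. In one variable, the attracting point may lie on the circle. For symbols embedded in a flow, Gonz\'alez-Do\~na \cite{GD} showed that the commutant is never minimal if the Koenigs domain lies in a horizontal half-plane. For the remaining flows, which are parabolic of zero hyperbolic step, no criterion seems to be known.

\smallskip

This paper addresses both situations. At an interior fixed point, the right condition turns out to be the absence of a meromorphic first integral. It is necessary for every symbol with relatively compact range and invertible derivative at the fixed point (Theorem \ref{thm:nec}). It is sufficient as soon as the symbol commutes with a suitable flow (Theorem \ref{thm:suf}). The Jordan block of size two found in \cite{BWY} is then the linear member of an infinite family of resonant normal forms. On the ball, we obtain a characterization with no geometric assumption, for all attracting flows whose generator is holomorphic on the closed ball (Theorem \ref{thm:ball}).

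The parabolic case is deeper, because $C_\varphi$ is not compact and may have no eigenfunctions but the constants. We treat the exact counterpart of strictly starlike domains, namely Koenigs domains $\{x>b(y)\}$ with $b$ uniformly continuous. We first determine the commutant of the whole flow (Proposition \ref{prop:flow}). We then prove that the commutant of $C_\varphi$ is weak-star minimal if and only if the iterates of $\varphi$ are not a Blaschke sequence in the domain which parametrizes the self-maps commuting with the flow (Theorem \ref{thm:par}). For the weak operator topology this condition is always sufficient, and we prove its necessity under a regularity assumption on $b$. The resulting threshold is very fine. For
$$b(y)=\frac{c\,|y|}{\log(e^2+|y|)},$$
the operator $C_\varphi$ has a minimal commutant if and only if $|c|\leq\pi/2$ (Corollary \ref{cor:threshold}).

\smallskip

{\bf Notation.} The letter $C$ stands for a positive constant which may vary between occurrences, and $\NN=\{1,2,\dots\}$. The $n$-th iterate of $\varphi$ is $\varphi^{[n]}$. A \emph{flow} on a domain $\UU$ is a family $(\varphi_t)_{t\geq0}$ of holomorphic self-maps with $\varphi_0=\mathrm{id}$ and $\partial_t\varphi_t=X\circ\varphi_t$, where $X$ is a holomorphic vector field, called the generator. Nonzero numbers $\lambda_1,\dots,\lambda_k$ are \emph{independent} if $\lambda^\gamma\neq1$ for all $\gamma\in\ZZ^k\setminus\{0\}$.

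\section{Preliminaries}

\subsection{Some auxiliary lemmas}

The first lemma is the Hahn--Banach theorem. The second holds because reproducing kernels span a dense subspace, and because the two topologies agree on bounded sets.

\begin{lemma}\label{lem:hb}
An operator $S$ belongs to $\mathcal A(T)$ (resp. $\mathcal W(T)$) if and only if $\tr(FS)=0$ for every trace class (resp. finite rank) operator $F$ satisfying $\tr(FT^n)=0$ for all $n\geq0$.
\end{lemma}

\begin{lemma}\label{lem:pointwise}
Let $(S_n)$ be a bounded sequence of operators on a reproducing kernel Hilbert space. If $S_nf(z)\to Sf(z)$ for all $f$ and $z$, then $S_n\to S$ in the weak-star topology.
\end{lemma}

We also need a fact from linear algebra, see \cite[Section 4.4]{HJ}.

\begin{lemma}\label{lem:matrix}
Let $\dim H<\infty$. If all eigenspaces of $T$ are one-dimensional, then $\{T\}'=\alg(T)$. Otherwise $\{T\}'$ is not commutative.
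\end{lemma}

\subsection{Normal forms and first integrals}

Let $\varphi$ be a germ of biholomorphism of $(\CC^d,0)$ whose eigenvalues $\lambda_1,\dots,\lambda_d$ at $0$ lie in $\DD$. By the Poincar\'e--Dulac theorem (see for instance \cite[Section 2]{IO}), after reordering the eigenvalues there is a germ of biholomorphism $\sigma$ of $(\CC^d,0)$ such that
$$\sigma\circ\varphi=N\circ\sigma,\qquad N_j(z)=\lambda_jz_j+P_j(z_1,\dots,z_{j-1}).$$
Here $P_j$ is a polynomial, all of whose monomials $z^\beta$ satisfy $\lambda^\beta=\lambda_j$. In particular $N$ is a polynomial automorphism of $\CC^d$.

Let $E_\mu$ be the finite-dimensional space spanned by the $z^\alpha$ with $\lambda^\alpha=\mu$. Let $U$ be the algebra automorphism of $\CC[z]$ given by $Uz_j=z_j+P_j/\lambda_j$. It preserves each $E_\mu$ and is unipotent there, and $C_N=\mu U$ on $E_\mu$. Thus $D=\log U$ is a derivation which preserves each $E_\mu$, with $\ker D=\ker(U-I)$ and $Dz_j\in\CC[z_1,\dots,z_{j-1}]$. Splitting Taylor series along the spaces $E_\mu$, we see that
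\begin{equation}\label{eq:eigen}
\{\text{holomorphic germs }f:\ f\circ N=\mu f\}=E_\mu\cap\ker D.
\end{equation}

A \emph{first integral} of $\varphi$ is a nonconstant meromorphic germ $F$ at $0$ with $F\circ\varphi=F$. For $d\geq2$, first integrals are the nonconstant meromorphic functions on the Hopf manifold defined by $\varphi$. The case $d=2$ of the next proposition goes back to Kodaira \cite{Ko}.

\begin{proposition}\label{prop:germ}
The following are equivalent.
\begin{itemize}
\item[(a)] For every $\mu$, the holomorphic germs $f$ with $f\circ\varphi=\mu f$ form a space of dimension at most one.
\item[(b)] $\varphi$ has no first integral.
\item[(c)] $\varphi$ is conjugate near $0$ either to $(\lambda_1z_1,\dots,\lambda_dz_d)$ with $\lambda_1,\dots,\lambda_d$ independent, or to
\begin{equation}\label{eq:resonant}
\big(\lambda_1z_1,\dots,\lambda_{d-1}z_{d-1},\lambda^\beta(z_d+z^\beta)\big),\qquad\beta\in\ZZ_+^{d-1}\setminus\{0\},
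\end{equation}
with $\lambda_1,\dots,\lambda_{d-1}$ independent.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\varphi=N$.

(a)$\Rightarrow$(b). Let $f/g$ be a first integral, with $f,g$ coprime. Then $f\circ N=uf$ and $g\circ N=ug$ for a unit $u$. Set $\mu=u(0)$. The product $h=\prod_{n\geq0}(u\circ N^{[n]}/\mu)$ converges near $0$ and satisfies $h\circ N=\mu h/u$. So $fh$ and $gh$ are linearly independent eigenfunctions for the eigenvalue $\mu$.

(b)$\Rightarrow$(c). If $D=0$, then $N$ is diagonal, and a relation $\lambda^\gamma=1$ would give the first integral $z^\gamma$. Otherwise, let $j$ be the least index such that $g=Dz_j\neq0$. Then $Dg=0$, so that $s=z_j/g$ satisfies $Ds=1$. For $i\neq j$ we use Dixmier's classical formula and set
$$r_i=\sum_{k\geq0}\frac{(-s)^k}{k!}D^kz_i.$$
The sum is finite and $Dr_i=0$. Since $g\in E_{\lambda_j}$ and $D^kz_i\in E_{\lambda_i}$, we get $r_i\circ N=\lambda_ir_i$. Moreover $r_i=z_i$ on the hyperplane $\{z_j=0\}$, on which $g$ does not vanish identically. A relation between the $\lambda_i$, $i\neq j$, would therefore give a first integral $\prod r_i^{\gamma_i}$. So these numbers are independent.

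It follows that $\gamma\mapsto\gamma_j$ is injective on $R=\{\gamma\in\ZZ^d:\lambda^\gamma=1\}$. If $z^\beta$ is a monomial of $g$, then $\beta-e_j\in R$, whence $R=\ZZ(\beta-e_j)$. If $z^{\beta'}$ is a monomial of some $Dz_i$, then $\beta'-e_i\in R$. Comparing the last nonzero coordinates gives $i=j$ and $\beta'=\beta$. Hence $D$ is a nonzero multiple of $z^\beta\partial_j$. Rescaling $z_j$ and permuting the variables gives \eqref{eq:resonant}.

(c)$\Rightarrow$(a). For these normal forms, $\ker D$ is $\CC[z_1,\dots,z_d]$ or $\CC[z_1,\dots,z_{d-1}]$, and its monomials lie in distinct spaces $E_\mu$. We conclude by \eqref{eq:eigen}.
\end{proof}

\section{Interior fixed points: Necessity}\label{sec:nec}

Let $\UU\subset\CC^d$ be a bounded domain containing $0$. Let $H$ be a Hilbert space with continuous inclusions $H^\infty(\UU)\subset H\subset\mathrm{Hol}(\UU)$. We call a holomorphic self-map $\varphi$ of $\UU$ \emph{contracting} if:
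\begin{itemize}
\item $C_\varphi$ is bounded on $H$;
\item $\varphi(0)=0$ and $\varphi'(0)$ is invertible;
\item some iterate of $\varphi$ has relatively compact range in $\UU$.
\end{itemize}
Univalence is not assumed. By the Earle--Hamilton theorem \cite{EH}, $\varphi^{[n]}\to0$ uniformly on $\UU$, and so the eigenvalues of $\varphi'(0)$ lie in $\DD$. By Montel's theorem, some power of $C_\varphi$ is compact.

The formula $\sigma=N^{[-n]}\circ\sigma\circ\varphi^{[n]}$, with $n$ large, extends $\sigma$ to a bounded map on $\UU$. Let $\sigma^{-1}$ be its local inverse at $0$, defined near some polydisc $r\overline\DD{}^d$. For $f\in H$, Cauchy's inequalities give
\begin{equation}\label{eq:taylor}
f\circ\sigma^{-1}(z)=\sum_\alpha a_\alpha(f)z^\alpha,\qquad|a_\alpha(f)|\leq Cr^{-|\alpha|}\|f\|.
\end{equation}
For $\mu$ of the form $\lambda^\alpha$, we set $\Pi_\mu f=\sum_{\lambda^\alpha=\mu}a_\alpha(f)\sigma^\alpha$.

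\begin{lemma}\label{lem:riesz}
$\Pi_\mu$ is a norm limit of polynomials in $C_\varphi$. On its range, $C_\varphi$ is similar to the restriction of $C_N$ to $E_\mu$.
\end{lemma}

\begin{proof}
The second assertion is clear, and $\Pi_\mu$ is a projection commuting with $C_\varphi$. By \eqref{eq:eigen}, $C_\varphi-\mu$ is injective on $\ker\Pi_\mu$. It is invertible there, since a power of $C_\varphi$ is compact. So $\Pi_\mu$ is the Riesz projection at $\mu$. The spectrum is countable, and Runge's theorem gives the first assertion.
\end{proof}

\begin{theorem}\label{thm:nec}
Let $\varphi$ be contracting. If $\{C_\varphi\}'$ is commutative, and in particular if it is minimal, then $\varphi$ has no first integral.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ has a first integral. By Proposition \ref{prop:germ}, \eqref{eq:eigen} and Lemma \ref{lem:riesz}, $C_\varphi$ has an eigenspace of dimension at least two in the range of some $\Pi_\mu$. Lemma \ref{lem:matrix} provides two operators $S_1,S_2$ on this range which commute with $C_\varphi$ but not with each other. Then $S_1\Pi_\mu$ and $S_2\Pi_\mu$ are noncommuting elements of $\{C_\varphi\}'$.
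\end{proof}

\section{Interior fixed points: Sufficiency}

We keep the setting of Section \ref{sec:nec}. A flow $(\psi_t)$ on $\UU$ is called \emph{strict} if $\psi_t(\UU)$ is relatively compact in $\UU$ for every $t>0$ and $\limsup_{t\to0}\|C_{\psi_t}\|<\infty$.

\begin{theorem}\label{thm:suf}
Let $\varphi$ be contracting, and assume that it commutes with a strict flow. The following are equivalent.
\begin{itemize}
\item[(i)] The commutant of $C_\varphi$ is weak-star minimal.
\item[(ii)] $C_\varphi$ has a minimal commutant.
\item[(iii)] $\varphi$ has no first integral.
\item[(iv)] $\varphi$ has one of the two normal forms of Proposition \ref{prop:germ}(c).
\end{itemize}
\end{theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) remains to be proved. The idea of analytic continuation in an auxiliary parameter comes from \cite{LLPR,BWY}.

Let $(\psi_t)$ be the flow and let $M\in\{C_\varphi\}'$. Since $0$ is the only fixed point of $\varphi$, it is fixed by each $\psi_t$. Hence $\psi_t\to0$ uniformly as $t\to\infty$, and $\psi_t(\UU)\subset\sigma^{-1}(\frac r2\DD^d)$ for $t\geq t_0$. For such $t$, \eqref{eq:taylor} gives
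$$C_{\psi_t}=\sum_\mu C_{\psi_t}\Pi_\mu,$$
with convergence in norm. The operator $MC_{\psi_t}$ commutes with $C_\varphi$, hence with $\Pi_\mu$. By (iii), Proposition \ref{prop:germ} and Lemma \ref{lem:matrix}, $MC_{\psi_t}\Pi_\mu=P(C_\varphi)\Pi_\mu$ for some polynomial $P$. Lemma \ref{lem:riesz} now shows that $MC_{\psi_t}\in\mathcal A(C_\varphi)$ for $t\geq t_0$.

Fix any $t>0$. For small complex $\tau$, the complex-time flow $\theta_\tau$ of the generator is defined near $\overline{\psi_t(\UU)}$, and it maps this set into a fixed compact subset of $\UU$. So $\tau\mapsto C_{\theta_\tau\circ\psi_t}$ is bounded and holomorphic, and it equals $C_{\psi_{t+\tau}}$ for small real $\tau$. Thus $t\mapsto MC_{\psi_t}$ is real analytic on $(0,\infty)$. By Lemma \ref{lem:hb}, it takes all its values in $\mathcal A(C_\varphi)$. Letting $t\to0$ and using Lemma \ref{lem:pointwise}, we get $M\in\mathcal A(C_\varphi)$.
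\end{proof}

\section{Application to the Hardy space of the ball}

When the generator is holomorphic on the closed ball, the geometric assumption of Theorem \ref{thm:suf} becomes part of the characterization.

\begin{theorem}\label{thm:ball}
Let $X$ be a holomorphic vector field near $\overline{\bd}$ which generates a flow $(\varphi_t)$ on $\bd$. Assume that $X(0)=0$ and that the eigenvalues of $X'(0)$ have negative real part. Then each $C_{\varphi_t}$ is bounded on $H^2(\bd)$, and $C_{\varphi_1}$ has a minimal commutant if and only if
\begin{itemize}
\item no forward orbit of $X$ is contained in the unit sphere;
\item $\varphi_1$ has no first integral.
\end{itemize}
\end{theorem}

\begin{proof}
The maps $\varphi_t$ extend to injective self-maps of $\overline{\bd}$, which tend to the identity in the $C^1$ norm as $t\to0$. For small $t$, the map $\theta_t=\varphi_t/|\varphi_t|$ is thus a diffeomorphism of the sphere with Jacobian at least $1/2$. If $f$ is a polynomial and $f^*$ is its radial maximal function, then $|f\circ\varphi_t|\leq f^*\circ\theta_t$ on the sphere. The maximal theorem \cite[Section 5.6]{Ru} bounds $\|C_{\varphi_t}\|$ uniformly for small $t$, and the semigroup law gives boundedness for all $t$.

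Let $\zeta\in\overline{\bd}$ and suppose that $|\varphi_t(\zeta)|=1$ for some $t>0$. Since $\bd$ is forward invariant, $|\varphi_s(\zeta)|=1$ for all $s\leq t$, hence for all $s\geq0$ by analyticity. So if the first condition holds, the flow is strict and Theorem \ref{thm:suf} applies.

Assume now that some forward orbit lies in the sphere. We show that $C_{\varphi_{1/2}}\notin\mathcal W(C_{\varphi_1})$. The compact connected set $\bigcap_t\varphi_t(\overline{\bd})$ contains $0$ and meets the sphere. It therefore contains a point $z_0$ with $0<|z_0|<1$. The orbit $(z_t)$ of this point is defined for all real $t$ and stays in $\overline{\bd}$. It stays in $\bd$ by the previous paragraph. By the Schwarz lemma, $\rho(t)=1-|z_t|^2$ is nondecreasing. We claim that, for some $L>0$,
\begin{equation}\label{eq:backward}
\rho(t)\geq C^{-1}e^{-L|t|}.
\end{equation}

Let $Y$ be the real vector field associated with $X$ and let $\rho_0(z)=1-|z|^2$. Rings of real analytic germs are Noetherian and $\overline{\bd}$ is compact. So there is $m$ such that $|Y^m\rho_0|\leq C\sum_{j<m}|Y^j\rho_0|$ on $\overline{\bd}$. Setting $J=\sum_{j<m}|\rho^{(j)}|$, we get $|\rho^{(m)}|\leq CJ$, and Gronwall's lemma yields $J(t)\geq J(0)e^{-L|t|}$. On $I=[t-1,t]$ we have the interpolation inequality
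$$\sup_IJ\leq\veps\sup_I|\rho^{(m)}|+C_\veps\sup_I\rho.$$
For small $\veps$ it gives $J(t)\leq C\rho(t)$, which proves \eqref{eq:backward}.

There is $a>0$ with $|z_t|\leq Ce^{-at}$ for $t\geq0$. Choose $n$ with $an>dL/2$, and let $H_n$ be the space of functions of $H^2(\bd)$ which vanish to order at least $n$ at $0$. It is invariant under all $C_{\varphi_t}$. Since $|f(z_t)|\leq\rho(t)^{-d/2}\|f\|$, the formula
$$\ell_s(f)=\int_\RR f(z_t)e^{st}\,dt,\qquad dL/2<\re s<an,$$
defines bounded functionals on $H_n$, and $\ell_s\circ C_{\varphi_t}=e^{-st}\ell_s$. Pick $f\in H_n$ with $f(z_0)\neq0$. The holomorphic function $s\mapsto\ell_s(f)$ is not identically zero, so we may fix $s$ such that $\ell_s(f)\,\ell_{s+2\pi i}(f)\neq0$. Extend the two functionals to $H^2(\bd)$. Then
$$S\mapsto\frac{\ell_s(Sf)}{\ell_s(f)}-\frac{\ell_{s+2\pi i}(Sf)}{\ell_{s+2\pi i}(f)}$$
is continuous for the weak operator topology. It vanishes on $\alg(C_{\varphi_1})$ and equals $2e^{-s/2}$ at $C_{\varphi_{1/2}}$.
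\end{proof}

\begin{remark}
For $0\leq\veps<1$, the maps $\varphi_t(z)=(e^{-t}z_1,e^{-2t}(z_2+\veps tz_1^2))$ form a flow on $\mathbb B_2$ whose generator points strictly inward. So $C_{\varphi_1}$ has a minimal commutant if and only if $\veps\neq0$, although the eigenvalues $e^{-1}$ and $e^{-2}$ are not independent. The necessary conditions of \cite{BWY} are thus specific to linearizable symbols. Their Jordan block of size two is the case $|\beta|=1$ of \eqref{eq:resonant}.
\end{remark}

\begin{remark}
The maximal function argument also works on the polydisc. Taking $\psi_t=\sigma^{-1}(e^{-t}\sigma)$ in Theorem \ref{thm:suf}, we recover the results of \cite{BWY} on the ball and the polydisc for symbols with an interior fixed point and invertible derivative.
\end{remark}

\section{Parabolic symbols on the disc}

\subsection{Framework}

Let $(\varphi_t)$ be a flow on $\DD$ with no fixed point in $\DD$. It has a univalent Koenigs map $\sigma$, which satisfies $\sigma\circ\varphi_t=\sigma+t$ (see \cite[Chapter 9]{BCD}). We set
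$$\Omega=\sigma(\DD),\qquad V=\{w\in\CC:\ \Omega+w\subset\Omega\}.$$
The additive semigroup $V$ parametrizes the self-maps $\sigma^{-1}(\sigma+w)$ commuting with the flow; see \cite{CDG} for its role in the study of centralizers. In this setting we call the flow \emph{strict} if $V$ is a neighbourhood of $(0,\infty)$. As in Theorem \ref{thm:suf}, this allows the flow to be continued to complex times near every $t>0$.

If the flow is strict, $V$ contains discs $D(n,n\veps)$ for all $n\in\NN$. Since $\Omega\neq\CC$, every horizontal line then meets $\Omega$ in a half-line. Writing points as $x+iy$, we get
$$\Omega=\{x>b(y)\},\qquad V=\{x\geq v(y)\},\qquad v(y)=\sup_{t\in\RR}\big(b(t+y)-b(t)\big).$$
Strictness means exactly that $b$ is uniformly continuous, and every uniformly continuous $b:\RR\to\RR$ arises in this way. We normalize $b(0)=0$ and put
$$W=\{x>v(y)\},\qquad W_0=\{x>v_0(y)\},\qquad v_0(y)=\max\big(b(y),-b(-y)\big).$$
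Thus $W$ is the interior of $V$, and $W\subset W_0=\{w\in\Omega:\ -w\notin\overline\Omega\}$.

A sequence in one of these domains is a \emph{Blaschke sequence} if some nonzero bounded holomorphic function vanishes on it. If $g_W$ is the Green function of $W$, then $\NN$ is not a Blaschke sequence in $W$ precisely when
\begin{equation}\label{eq:muntz}
\sum_{n\geq2}g_W(n,1)=\infty.
\end{equation}

\begin{theorem}\label{thm:par}
Let $(\varphi_t)$ be a strict flow on $\DD$ with no fixed point in $\DD$, and let $C_{\varphi_1}$ act on $H^2(\DD)$.
\begin{itemize}
\item[(a)] The commutant of $C_{\varphi_1}$ is weak-star minimal if and only if \eqref{eq:muntz} holds.
\item[(b)] If $C_{\varphi_1}$ has a minimal commutant, then $\NN$ is not a Blaschke sequence in $W_0$.
\item[(c)] If $v-v_0$ is bounded, then $C_{\varphi_1}$ has a minimal commutant if and only if \eqref{eq:muntz} holds.
\end{itemize}
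\end{theorem}

We work in $H=\{f:\ f\circ\sigma\in H^2(\DD)\}$, with reproducing kernels $K_z$, $z\in\Omega$. For $w\in V$, let $T_wf(z)=f(z+w)$, so that $C_{\varphi_t}$ becomes $T_t$. If $f\in H$ is continuous on $\overline\Omega$, then $\|f\|^2=\int_{\partial\Omega}|f|^2d\nu$, where $\nu$ is the harmonic measure at $z_0=\sigma(0)$. If $f$ is holomorphic and $|f|\leq|g|$ with $g\in H$, then $\|f\|\leq\|g\|$.

The function $\delta(s)=\dist(s,\CC\setminus V)$ is positive and superadditive on $(0,\infty)$, so $\delta(s)\geq s/C$ for $s\geq1$. If $G$ is one of $\Omega$, $W$, $W_0$, then $G+V\subset G$, whence
\begin{equation}\label{eq:dist}
\dist(G+s,\CC\setminus G)\geq\delta(s).
\end{equation}
The functions $b$, $v$, $v_0$ are uniformly continuous. Their increments over an interval of length $\ell$ are therefore at most $C(1+\ell)$, and they are uniform limits of Lipschitz functions. So between any two horizontal translates of $\partial G$ there lies a Lipschitz graph. We call it a \emph{contour} and orient it downwards.

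\begin{lemma}\label{lem:growth}
For each $s>0$ there are an integer $q\geq2$ and a constant $C$ such that:
\begin{itemize}
\item[(i)] $\|K_u\|\leq C(1+|u|)^q$ for $u\in\Omega+s$, and $\|T_w\|\leq C(1+|w|)^q$ for $w\in V$;
\item[(ii)] for each $p\notin W-s$ there is $z_p\in\Omega$ with $z_p+p\notin\overline\Omega$ such that the function $f_p(u)=(z_p+p-u)^{-q}$ satisfies
$$\|f_p\|\,\|K_{z_p}\|\leq C(1+|p|)^q.$$
\end{itemize}
The map $p\mapsto z_p$ can be chosen Borel, with countable range.
\end{lemma}

\begin{proof}
Let $d_\Omega$ be the hyperbolic distance, normalized by $d_\DD(0,r)=\operatorname{artanh}r$. Fix $s'\in(0,s/3)$ with $z_0\in\Omega+s'$, and let $z,u\in\Omega+s'$. By \eqref{eq:dist}, the points $z+t$ and $u+t$ are at distance at least $(1+t)/C_1$ from $\partial\Omega$ for $t\geq0$. Join $z$ to $u$ by the polygonal path through $z+R$ and $u+R$, where $R=2C_1|z-u|$. The hyperbolic density is at most $1/\dist(\cdot,\partial\Omega)$, so for some $q$ we get
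\begin{equation}\label{eq:hyp}
e^{2d_\Omega(z,u)}\leq C(1+|z-u|)^q.
\end{equation}
Since $\|K_u\|=\cosh d_\Omega(z_0,u)$ and $\|T_w\|\leq e^{d_\Omega(z_0,z_0+w)}$, this gives (i). We also have
\begin{equation}\label{eq:kernel}
|K_z(u)|=\frac{\|K_z\|\,\|K_u\|}{\cosh d_\Omega(z,u)}\geq e^{-2d_\Omega(z,u)}\|K_z\|^2.
\end{equation}

For (ii), let $t$ be the first rational number, in a fixed enumeration, such that $b(t+\im p)-b(t)>v(\im p)-s/3$. Set $z=z_p=b(t)+it+s/2$ and $k=z+p$. Then $z\in\Omega+s'$ and $k\notin\Omega-s/6$, so $\dist(k,\Omega)\geq\delta(s/6)$. For $u\in\Omega$ it follows that
$$1+|u+s-z|\leq C(1+|p|)\,|k-u|.$$
Together with \eqref{eq:hyp} and \eqref{eq:kernel}, this yields
$$|f_p(u)|\leq C(1+|p|)^q\,\frac{|K_z(u+s)|}{\|K_z\|^2}.$$
Hence $\|f_p\|\leq C(1+|p|)^q\|T_s\|/\|K_z\|$.
\end{proof}

Since $\langle T_wf,K_z\rangle=f(z+w)$, part (i) shows that $w\mapsto T_w$ is holomorphic on $W$ and weak-star continuous on $V$.

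\subsection{The commutant of the flow}

The next result needs no assumption beyond strictness. Its first step adapts the classical description of Hadamard multipliers by Cauchy transforms (compare \cite{Mu}). The difficulty is that the resulting integral diverges at infinity, and it has to be truncated without increasing the operator norm too much.

\begin{proposition}\label{prop:flow}
Every operator $M$ which commutes with all $T_t$, $t>0$, belongs to the weak-star closed linear span of $\{T_w:\ w\in W\}$.
\end{proposition}

\begin{proof}
By analytic continuation, $M$ commutes with $T_w$ for all $w\in W$. Fix $s>0$. The constants below may depend on $s$ and $M$.

\medskip\noindent{\bf Fact 1.} There is a holomorphic function $\widehat M$ on $\CC\setminus V$ such that
$$\widehat M(p)=M\Big(\frac1{z+p-\cdot}\Big)(z)\qquad\text{whenever }z\in\Omega\text{ and }z+p\notin\overline\Omega.$$
It has polynomial growth on $\CC\setminus(W-s)$.

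\begin{proof}[Proof of Fact 1]
Denote the right-hand side by $\widehat M_z(p)$. It is holomorphic in $p$ on $G_z=(\CC\setminus\overline\Omega)-z$. If $w\in W$, then $G_{z+w}\subset G_z$, and $MT_w=T_wM$ gives $\widehat M_{z+w}=\widehat M_z$ on $G_{z+w}$. Given $z,z'\in\Omega$, choose $z''\in(z+W)\cap(z'+W)$. Then $\widehat M_z=\widehat M_{z'}$ on $G_{z''}$. The set $G_z\cap G_{z'}$ is the region to the left of a continuous graph, so it is connected and the equality holds on all of it. Since $\bigcup_zG_z=\CC\setminus V$, these functions glue together.

For $p\notin W-s$, Lemma \ref{lem:growth}(ii) gives
$$|\widehat M^{(q-1)}(p)|=(q-1)!\,|Mf_p(z_p)|\leq C(1+|p|)^q.$$
Each such $p$ is joined to $-s$, outside $W-s$, by a path of length $O(1+|p|)$: go left, then vertically, then along the real axis. Integrating $q-1$ times gives the growth estimate.
\end{proof}

Let $\Gamma$ be a contour between $\partial W-2s$ and $\partial W-s$. Let $m$ be a large integer, depending only on $s$, and set $\chi_R(p)=(1+p/R)^{-m}$. For large $R$, define
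$$A_R=\frac1{2\pi i}\int_\Gamma\chi_R(p)\,\widehat M(p)\,T_{p+3s}\,dp.$$
By Fact 1 and Lemma \ref{lem:growth}(i), the integral converges in norm. So $A_R$ lies in the closed span of the $T_w$, $w\in W$.

\medskip\noindent{\bf Fact 2.} If $f\in H$, $z\in\Omega$ and $z-R\notin\overline\Omega-3s$, then
$$A_Rf(z)=M\big(\chi_R(\cdot-z)\,T_{3s}f\big)(z).$$

\begin{proof}[Proof of Fact 2]
The function $h(p)=\chi_R(p)f(z+p+3s)$ is holomorphic on $\Omega-z-3s$. By Lemma \ref{lem:growth}(i), it is $O((1+|p|)^{q-m})$ on $\Omega-z-2s$. Let $\Gamma_z$ be a contour between $\partial\Omega-z-2s$ and $\partial\Omega-z-s$. Cauchy's formula gives
$$\chi_R(u-z)\,T_{3s}f(u)=h(u-z)=\frac1{2\pi i}\int_{\Gamma_z}\frac{h(p)}{z+p-u}\,dp,\qquad u\in\Omega,$$
and the integral converges in $H^\infty(\Omega)$. Applying $M$ and evaluating at $z$, we obtain $\frac1{2\pi i}\int_{\Gamma_z}h\widehat M\,dp$.

Since $W\subset\Omega-z$, both $\Gamma_z$ and $\Gamma$ lie in $(\Omega-z-2s)\setminus(W-s)$. This region lies between two graphs, and its width at height $y$ is $O(1+|y|)$. The function $h\widehat M$ is holomorphic there, and it is $O(|p|^{-2})$ if $m$ is large enough. So we may replace $\Gamma_z$ by $\Gamma$, and the integral becomes $A_Rf(z)$.
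\end{proof}

\medskip\noindent{\bf Fact 3.} $\|T_sA_R\|$ remains bounded as $R\to\infty$.

\begin{proof}[Proof of Fact 3]
By \eqref{eq:dist}, there is $\kappa>0$ such that $\dist(z-R,\Omega-3s)\geq\kappa R$ for all $z\in\partial\Omega+s$ and all large $R$. Cut $\partial\Omega+s$ into the arcs
$$I_n=\{z\in\partial\Omega+s:\ n\eta R\leq\im z<(n+1)\eta R\},\qquad n\in\ZZ.$$
We fix $\eta>0$ so small that $\operatorname{diam}I_n\leq\kappa R/2$ for large $R$. Pick $z_n'\in I_n$, and set $k_n=z_n'-R$ and
$$h_{n,j}(u)=\Big(\frac R{u-k_n}\Big)^m\Big(\frac{\kappa R}{u-k_n}\Big)^j,\qquad j\geq0.$$
On $\overline\Omega$ we have $|u-k_n|\geq\max(\kappa R,|\im u-\im z_n'|)$. Therefore
\begin{equation}\label{eq:overlap}
\sum_{n\in\ZZ}|h_{n,j}(u)|^2\leq C\qquad(u\in\overline\Omega),
\end{equation}
with $C$ independent of $j$ and $R$. For $z\in I_n$, the binomial series gives, uniformly on $\Omega$,
$$\chi_R(\cdot-z)=\sum_{j\geq0}\binom{m+j-1}j\Big(\frac{z-z_n'}{\kappa R}\Big)^jh_{n,j}.$$
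Let $f\in H$, $g=T_{3s}f$ and $\beta_j=\binom{m+j-1}j2^{-j}$, so that $\sum_j\beta_j=2^m$. By Fact 2 and the Cauchy--Schwarz inequality,
$$|A_Rf(z)|^2\leq2^m\sum_j\beta_j\,|M(h_{n,j}g)(z)|^2\qquad(z\in I_n).$$
We write $z=\zeta+s$, integrate against $d\nu(\zeta)$ and sum over $n$. Using \eqref{eq:overlap}, we find
\begin{align*}
\|T_sA_Rf\|^2&\leq2^m\sum_j\beta_j\sum_n\|T_sM(h_{n,j}g)\|^2\\
&\leq2^m\|T_sM\|^2\sum_j\beta_j\int_{\partial\Omega}\sum_n|h_{n,j}|^2|g|^2\,d\nu\leq C\|f\|^2.\qedhere
\end{align*}
\end{proof}

We can now conclude. Fix $z\in\Omega$. By \eqref{eq:dist}, the functions $\chi_R(\cdot-z)$ are uniformly bounded on $\overline\Omega$ for large $R$, and they tend to $1$ pointwise. By dominated convergence and Fact 2, $A_Rf(z)\to MT_{3s}f(z)$ for all $f\in H$. Fact 3 and Lemma \ref{lem:pointwise} then show that $T_sA_R\to MT_{4s}$ in the weak-star topology. So $MT_{4s}$ lies in the weak-star closed span of the $T_w$, and it remains to let $s\to0$.
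\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:par}]
(a) Assume \eqref{eq:muntz}. Let $F$ be a trace class operator with $\tr(FT_n)=0$ for all $n\geq0$. By Lemma \ref{lem:growth}(i) and \eqref{eq:dist}, the function $w\mapsto(w+1)^{-q}\tr(FT_w)$ is bounded and holomorphic on $W$. It vanishes on $\NN$, hence identically. By Lemma \ref{lem:hb}, $T_w\in\mathcal A(T_1)$ for all $w\in W$. Consequently every $M\in\{T_1\}'$ commutes with all $T_t$, and Proposition \ref{prop:flow} gives $M\in\mathcal A(T_1)$.

Conversely, assume that \eqref{eq:muntz} fails. Let $B$ be a Blaschke product on $W$ whose zero set is exactly $\NN$. Apply Lemma \ref{lem:growth} with $s=1$, and let $m=2q+1$. The function
$$\Phi(w)=B(w+3)(w+4)^{-m}$$
is holomorphic and $O((1+|w|)^{-m})$ on $W-3$. It vanishes at $0,1,2,\dots$ but not at $1/2$. For $w\in W-3$ and $t\geq0$ we have $1+|w|+t\leq C(1+|w+t|)$, because $\re w\geq-C(1+|\im w|)$. So, integrating $q-1$ times along horizontal half-lines from $+\infty$, we obtain $\Psi$ on $W-3$ with $\Psi^{(q-1)}=\Phi$ and $\Psi(w)=O((1+|w|)^{q-1-m})$.

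Let $\Gamma$ be a contour between $\partial W-2$ and $\partial W-1$. For $w\in V$,
$$\Phi(w)=\frac{(q-1)!}{2\pi i}\int_\Gamma\frac{\Psi(p)}{(p-w)^q}\,dp=\frac{(q-1)!}{2\pi i}\int_\Gamma\Psi(p)\,\langle T_wf_p,K_{z_p}\rangle\,dp.$$
By Lemma \ref{lem:growth}(ii), the integral
$$F=\frac{(q-1)!}{2\pi i}\int_\Gamma\Psi(p)\,\langle\,\cdot\,,K_{z_p}\rangle f_p\,dp$$
converges in trace norm, and $\tr(FT_w)=\Phi(w)$. By Lemma \ref{lem:hb}, the operator $T_{1/2}\in\{T_1\}'$ does not belong to $\mathcal A(T_1)$.

(b) Assume that $\NN$ is the zero set of a Blaschke product $B_0$ on $W_0$. Set $\Phi(w)=B_0(w+5)(w+6)^{-m}$ on $W_0-5$, with $m$ large. Let $\Gamma$ be a contour between $\partial W_0-4$ and $\partial W_0-3$. For $w\in V$,
$$\Phi(w)=\frac1{2\pi i}\int_\Gamma\frac{\Phi(p)}{p-w}\,dp.$$
Let $\Gamma_1=\{p\in\Gamma:\ p+3\notin\Omega\}$ and $\Gamma_2=\Gamma\setminus\Gamma_1$. Since $p+3\notin W_0$ on $\Gamma$, we have $-p-3\in\overline\Omega$ for $p\in\Gamma_2$. By \eqref{eq:dist}, the functions
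$$f_1(u)=\frac1{2\pi i}\int_{\Gamma_1}\frac{\Phi(p)}{p+1-u}\,dp,\qquad f_2(u)=\frac{-1}{1+u}$$
are bounded on $\Omega$. By Lemma \ref{lem:growth}(i), there is $g\in H$ such that
$$\langle f,g\rangle=\frac1{2\pi i}\int_{\Gamma_2}\Phi(p)f(-1-p)\,dp\qquad(f\in H).$$
The integrals over $\Gamma_1$ and $\Gamma_2$ in Cauchy's formula now read
$$\Phi(w)=\langle T_wf_1,K_1\rangle+\langle T_wf_2,g\rangle.$$
As $\Phi$ vanishes at $0,1,2,\dots$ but not at $1/2$, Lemma \ref{lem:hb} shows that $T_{1/2}\notin\mathcal W(T_1)$.

(c) If $v-v_0\leq L$ with $L\in\NN$, then $W_0+L\subset W$. So if $\NN$ is a Blaschke sequence in $W$, it is one in $W_0$. The result follows from (a) and (b).
\end{proof}

\subsection{Examples}

We now make the criterion explicit for a natural family of domains.

\begin{corollary}\label{cor:threshold}
Let $\omega$ be a concave, nondecreasing $C^1$ function on $[0,\infty)$ with $\omega(0)=0$ and $\omega(y)=O(y/\log y)$ at infinity. Suppose that $b(y)=\omega(|y|)$, or that $b(y)=-\omega(|y|)$. Then $C_{\varphi_1}$ has a minimal commutant if and only if
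$$\sum_{n\geq1}\frac1n\exp\Big(-\frac2\pi\int_1^n\frac{\omega(y)}{y^2}\,dy\Big)=\infty.$$
For $b(y)=c|y|/\log(e^2+|y|)$, this happens if and only if $|c|\leq\pi/2$.
\end{corollary}

\begin{proof}
Since $\omega$ is subadditive, $v(y)=v_0(y)=\omega(|y|)$ in both cases, and Theorem \ref{thm:par}(c) applies. The domain $W$ meets the circle of radius $e^u$ in an arc $|\arg w|<\theta(u)$. We use the following consequence of Warschawski's estimates \cite{Wa}: if $\theta\to\pi/2$, $\theta'\to0$ and $\int^\infty\theta'^2<\infty$, then $g_W(n,1)$ is comparable to
$$\exp\Big(-\frac\pi2\int_0^{\log n}\frac{du}{\theta(u)}\Big).$$
Here $\theta=\pi/2-\arctan(\omega(y)/y)$ and $e^{2u}=y^2+\omega(y)^2$. Since $0\leq\omega'(y)\leq\omega(y)/y=O(1/u)$, we get
$$\theta'(u)=O(u^{-1}),\qquad\frac\pi{2\theta}=1+\frac2\pi\frac{\omega(y)}y+O(u^{-2}),\qquad du=\big(1+O(u^{-2})\big)\frac{dy}y.$$
So $g_W(n,1)$ is comparable to the general term of the series. In the last example, this term is comparable to $n^{-1}(\log n)^{-2|c|/\pi}$.
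\end{proof}

\begin{remark}
For $c<-\pi/2$, the domain $\Omega$ contains a half-plane and $\sum_n(1-|\varphi_n(0)|)=\infty$, yet the commutant is not minimal. So \eqref{eq:muntz} is strictly stronger than the divergence condition on the orbit which appears in \cite{GD}. In the same way, Theorem \ref{thm:par} shows that half-planes are the only sectors $\{x>c|y|\}$ for which the commutant is minimal.
\end{remark}

\begin{remark}
Transfer the flow to the right half-plane, and suppose that its generator $X$ is continuous with $\re X>0$ on the closed half-plane. Suppose also that $X(\zeta)=a+O(|\zeta|^{-\veps})$ at infinity, with $\re a>0$ and $0<\veps<1$. Since $\sigma'=1/X$, we have $b'(y)=\kappa+O(|y|^{-\veps})$ for some real $\kappa$. Hence $W$ contains a domain $\{x>\kappa y+C(1+y^2)^{(1-\veps)/2}\}$. After an inversion this domain is of class $C^{1,\veps}$, so by the Kellogg--Warschawski theorem \cite[Section 3.3]{Po} its Green function at $n$ is comparable to $1/n$. Thus $C_{\varphi_1}$ has a minimal commutant. The case $X\equiv a$ is the theorem of \cite{LLPR} on parabolic non-automorphisms.
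\end{remark}

\begin{remark}
We do not know whether the assumption on $v-v_0$ can be removed from Theorem \ref{thm:par}(c). If it cannot, there is a composition operator on $H^2(\DD)$ for which $\mathcal A(C_\varphi)\neq\mathcal W(C_\varphi)$.
\end{remark}

\end{document}
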